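\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\calL}{\mathcal L}
\newcommand{\sq}{\square}

\title[Periodic distributive lattices]{Which Distributive Lattices Have\\ Periodic Birational Rowmotion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birational rowmotion is a rational map on the labelings of a finite poset. It has finite order on a product of two chains, and more generally on every minuscule poset. All of these posets are distributive lattices.

We prove a converse by determining all finite distributive lattices on which birational rowmotion has finite order. They are the lattices obtained by stacking chains, the blocks of minuscule posets, and two exceptional lattices with $10$ and $17$ elements or their duals. As a consequence we determine the skew shapes on which the $Y$-system of type $A\times A$ is periodic: rectangles, staircases, and four sporadic shapes.
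\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Rowmotion} permutes the order ideals of a finite poset $P$, and it factors as a product of involutions called toggles; see \cite{SW} for its history. Einstein and Propp \cite{EP} lifted the toggles to rational maps, and so defined \emph{birational rowmotion} $\rho_B$. This map acts on an infinite set, and it need not have finite order.

Grinberg and Roby proved that it does have finite order on products of two chains, on several triangles, and on skeletal posets \cite{GR1,GR2}. Musiker and Roby \cite{MR} explained the first of these results by a lattice path formula for all iterates, which Johnson and Liu \cite{JL1} connected to the octahedron recurrence. Okada \cite{Ok} completed the proof of periodicity for minuscule posets, and Johnson and Liu \cite{JL2} treated trapezoids. In the other direction, Grinberg and Roby gave individual posets on which the order is infinite. Behind this work lies the question of which posets are periodic; Hopkins \cite{Ho} surveys its piecewise-linear version.

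In this paper we answer the question for all distributive lattices (Theorem~\ref{thm:main}). This class contains the products of any number of chains and all minuscule posets. Up to stacking and duality, only two periodic examples do not come from minuscule posets. We do not settle the question for arbitrary posets.

The main task is to prove that the order is infinite for everything else. We follow the zeros and poles that appear when one of the sums in a toggle vanishes, as in the singularity confinement test \cite{GRP}. A rational function has as many zeros as poles. Halburd \cite{Ha} used this fact to compute degrees from singularity patterns, and Mase \cite{Ma} extended his method to lattice equations. Summed over a period, it gives strict linear inequalities resembling the subadditive labelings of Galashin and Pylyavskyy \cite{GP1}. These inequalities restrict the local structure severely. To finish, we must also follow singularities that cross the whole lattice.

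Section~\ref{sec:defs} contains the definitions, the main theorem, an example and some applications. The proof occupies Section~\ref{sec:proofs}. In Section~\ref{sec:connect} we discuss related work and open problems.

\section{Definitions and main result}\label{sec:defs}

\subsection{Definition of birational rowmotion}

Let $\widehat P$ be $P$ with a minimum $\hat0$ and a maximum $\hat1$ adjoined. For a labeling $x$ of $\widehat P$ by complex numbers and $v\in P$, put
\[
S_v^-=\sum_{u\lessdot v}x_u,\qquad S_v^+=\sum_{w\gtrdot v}\frac1{x_w}.
\]
The \textbf{toggle} at $v$ replaces $x_v$ by $S_v^-/(x_vS_v^+)$. \textbf{Birational rowmotion} $\rho_B$ toggles each element of $P$ once, from top to bottom. We call $P$ \textbf{periodic} if $\rho_B$ has finite order.

All our posets are graded, with rank function $r$, $r(\hat0)=0$ and $r(\hat1)=h$. We may therefore take $x_{\hat0}=x_{\hat1}=1$. The iterates of $\rho_B$ are recorded by rational functions $x_v(t)$, for $t\equiv r(v)\pmod2$, satisfying
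\begin{equation}\label{eq:rec}
x_v(t+1)\,x_v(t-1)=S_v^-(t)/S_v^+(t).
\end{equation}
A \textbf{seed} is a choice of one time for each rank, such that the times of adjacent ranks differ by $1$. The variables of any seed are independent and generate all the others. Seeds are connected by toggling whole ranks, and $\rho_B$ is the shift $t\mapsto t+2$.

The $j$th \textbf{layer} is the set of edges $u\lessdot v$ with $r(u)=j$. Let $W_j$ be the sum of $x_u/x_v$ over this layer. The toggle at $v$ exchanges $S_v^-/x_v$ and $x_vS_v^+$, so toggling rank $j$ exchanges $W_{j-1}$ and $W_j$. A labeling is determined by the $W_j$ and the ratios of labels of equal rank. Hence $P$ is periodic if and only if these ratios are periodic in $t$. These facts are from \cite{GR1}.

\subsection{Our main result: the periodic distributive lattices}

The elements of a finite distributive lattice that are comparable to all others form a chain. A \textbf{block} is an interval with more than two elements between consecutive members of this chain. The ratios inside each block evolve independently of the rest of the lattice. So a lattice is periodic if and only if its blocks are, and we may treat a block as $\widehat P$.

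The \textbf{cell} $(i,j)$ is the unit square with southwest vertex $(i,j)\in\mathbb Z^2$. A \textbf{shape} $\La$ is the set of cells between two north-east lattice paths that meet only at their endpoints; that is, it is a connected skew shape. The vertices of its cells form a distributive lattice $\calL(\La)$, which is a single block. Transposing $\La$ gives an isomorphic lattice, and rotating it by $180^\circ$ gives the dual. ``Up to symmetry'' refers to these two operations.

A rectangle gives a product of two chains. The \textbf{staircase} $\{(i,j):0\le i\le j\le n\}$ gives the block of a shifted staircase. We need four more shapes:
\[
\La_4=\begin{smallmatrix}\sq&\sq&\sq\\ \sq&&\end{smallmatrix}\qquad
\La_5=\begin{smallmatrix}&&\sq\\ \sq&\sq&\sq\\ \sq&&\end{smallmatrix}\qquad
\La_8=\begin{smallmatrix}&&&\sq\\ \sq&\sq&\sq&\sq\\ \sq&\sq&&\\ \sq&&&\end{smallmatrix}\qquad
\La_{10}=\begin{smallmatrix}&&&&\sq\\ &\sq&\sq&\sq&\sq\\ &\sq&\sq&&\\ &\sq&&&\\ \sq&\sq&&&\end{smallmatrix}
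\]
The shapes $\La_5$ and $\La_{10}$ give the blocks of the minuscule posets of types $E_6$ and $E_7$. The lattices $\calL(\La_4)$ and $\calL(\La_8)$ have $10$ and $17$ elements. They are not self-dual, so they do not come from minuscule posets.

\begin{theorem}\label{thm:main}
Birational rowmotion on a finite distributive lattice has finite order if and only if every block is isomorphic to some $\calL(\La)$, where $\La$ is, up to symmetry, a rectangle, a staircase, or one of $\La_4,\La_5,\La_8,\La_{10}$.
\end{theorem}

The \textbf{side vertices} of the cell $F=(i,j)$ are $(i,j+1)$ and $(i+1,j)$, and the rank of $F$ is their rank. Put $y_F=x_{i,j+1}/x_{i+1,j}$. Dividing two instances of \eqref{eq:rec} gives
\begin{equation}\label{eq:Y}
y_F(t+1)\,y_F(t-1)=\prod_{G=(i\pm1,j)}\bigl(1+y_G(t)\bigr)\prod_{G=(i,j\pm1)}\langle y_G(t)\rangle,
\end{equation}
where $\langle y\rangle=y/(1+y)$ and cells outside $\La$ are omitted. On a rectangle this is Zamolodchikov's $Y$-system of type $A\times A$.

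\begin{eg}\label{eg:four}
In $\La_4$, call the cells of the long row $M,E,E_2$ from west to east, and call the remaining cell $D$. Let $y_E(0)=-1+\varepsilon$, with the other values at times $-1$ and $0$ generic, and let $\varepsilon\to0$. Write $0$ and $\infty$ for a simple zero and a simple pole in $\varepsilon$, and $*$ for a limit other than $0,-1,\infty$. Then \eqref{eq:Y} gives
\[
\begin{array}{c|ccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10\\ \hline
E_2&&0&&*&&-1&&*&&0&\\
E&-1&&-1&&*&&*&&-1&&-1\\
M&&0&&0&&\infty&&0&&0&\\
D&*&&0&&*&&*&&0&&*
\end{array}
\]
At each moment the limiting values satisfy one relation. For instance $y_E(4)\to-(1+y_{E_2}(3))$, which causes the entry $-1$ at time $5$. Here the singularity reaches the top of the lattice, returns, and disappears. On most shapes it produces too many zeros and poles along the way.
\end{eg}

\subsection{Applications}

The following statements are immediate from Theorem~\ref{thm:main}. The first is a converse to the periodicity theorem of \cite{GR1,GR2,Ok}.

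\begin{corollary}
A self-dual distributive lattice with one block is periodic if and only if it differs from a minuscule poset only in the lengths of the chains below and above that block.
\end{corollary}

\begin{corollary}
The lattice of order ideals of a poset with a three-element antichain is never periodic. In particular, neither is a product of three or more nontrivial chains.
\end{corollary}

The last one shows how far Volkov's theorem \cite{Vo} for rectangles extends.

\begin{corollary}
The $Y$-system \eqref{eq:Y} on a connected skew shape is periodic if and only if the shape is listed in Theorem~\ref{thm:main}.
\end{corollary}

\section{Proof of the main theorem}\label{sec:proofs}

\subsection{Histories and a counting inequality}

In this subsection $P$ is any graded poset. Take the seed with times $0$ and $1$ as the initial one. Let $\nu$ be the order of vanishing along an irreducible hypersurface in the torus of initial values. We call the array $n_v(t)=\nu(x_v(t))$ a \textbf{history}. In a given seed, the \textbf{order} of an edge $u\lessdot v$ is $n_u-n_v$. The \textbf{leading part} of a sum of monomials is the sum of its terms of least order.

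\begin{lemma}\label{lem:one}
For each history and each seed there is at most one irreducible Laurent polynomial $f$, the \textbf{relation}, with the following properties.

\textup{(a)} Each of the sums $S_v^\pm$, $W_j$ has the order of its leading terms, unless $f$ divides its leading part. In that case its order is larger by exactly $1$.

\textup{(b)} Every edge has order at least $-1$. If a layer has edges of negative order, then $f$ divides the sum of $x_u/x_v$ over those edges.
\end{lemma}

\begin{proof}
The form $\Omega=\bigwedge_v dx_v/x_v$ is the same up to sign in all seeds, so it has order $0$ along $\nu$. Choose monomial coordinates $s,z_1,z_2,\dots$ in the given seed with $\nu(s)>0$ and $\nu(z_i)=0$; if $n=0$ there is no $s$. The residues of the $z_i$ define a subvariety of the $z$-torus, say of codimension $k$, with local equations $f_1,\dots,f_k$.

Then $\Omega$ is a unit times $f_1\cdots f_k$ times a wedge of logarithmic differentials. Such a wedge has order at least $-1$. Hence $\sum\nu(f_i)\le1$, and $k\le1$. If $k=1$, put $f=f_1$. The same computation shows that any function congruent modulo $s$ to a unit multiple of $f$ has order $1$. The leading parts in (a) are squarefree, so (a) follows.

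We have $\nu(W_j)\ge0$ for all $j$ in the initial seed. The $W_j$ of any other seed are a permutation of these, so (b) follows from (a).
\end{proof}

We will often use the following consequence of $n_{\hat0}=n_{\hat1}=0$. If some saturated chain from $v$ up to $\hat1$ has no negative edge, then $n_v\ge0$. If some saturated chain from $\hat0$ up to $v$ has none, then $n_v\le0$. In particular, if $n\ne0$ in a seed, there is a negative edge.

Now suppose that $P$ is periodic. We \textbf{count} an event by adding its occurrences over one period and over all histories, weighting each history by the degree of its hypersurface.

\begin{lemma}\label{lem:count}
Suppose $P$ is periodic. Let $g$ be a sum $S_v^\pm$ with at least two terms, divided by one of its terms. Then the count of zeros of $g$ is strictly larger than the count of its poles, both taken with multiplicity.
\end{lemma}

\begin{proof}
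The divisor of $g(t)$ on the projective space of initial values has degree $0$. Since $g(t)$ is $1$ plus a subtraction-free function, it vanishes on no coordinate hyperplane, including the one at infinity. When $t$ belongs to the initial seed, it has a pole on one of them. Now sum over $t$.
\end{proof}

\subsection{Reduction to skew shapes}

\begin{lemma}\label{lem:planar}
Every periodic block has the form $\calL(\La)$.
\end{lemma}

\begin{proof}
If no element has three upper covers, the join-irreducibles have width at most two. They are then a union of two chains by Dilworth's theorem, and the block is some $\calL(\La)$.

Otherwise the block contains a Boolean interval of rank three. Its atoms and coatoms form a hexagon $v_1,\dots,v_6$. Put $S_i=S^-_{v_i}$ for a coatom and $S_i=S^+_{v_i}$ for an atom.

Suppose $v_i$ is a coatom and that at time $t$ the relation is the leading part $\sum_{u\in U}x_u$ of $S_i$, where $U$ contains $v_{i-1}$ or $v_{i+1}$. By Lemma~\ref{lem:one}(b), the only possible negative edges join $U$ to $v_i$ or, if $|U|=2$, to the meet of $U$. So $n=0$ on the rest of the rank of $U$. Since $v_{i\pm1}$ have other upper covers, the common value of $n$ on $U$ is $0$ or $1$. Therefore $U$ consists of all lower covers of $v_i$. Let $\alpha_i$ and $\beta_i$ be the counts of these events with value $0$ and $1$ respectively, and define them dually for atoms.

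In an event with value $0$, equation \eqref{eq:rec} gives $n_{v_i}=1$ at one of the times $t\pm1$, say $t+1$. The rest of that rank has $n=0$. The bottom of the Boolean interval has a third upper cover, so $n=0$ on the rank below $U$. Hence $n=1$ on $U$ at time $t+2$, and the time $t+1$ arises from no other event with value $0$.

Apply Lemma~\ref{lem:count} to $S_i$ divided by its $v_{i+1}$ term. Its zeros have count $\alpha_i+\beta_i$. Each event counted by $\alpha_{i-1}$ or by $\beta_{i+2}$ gives it a pole, and these poles are distinct. Thus $\alpha_i+\beta_i>\alpha_{i-1}+\beta_{i+2}$. Summing over $i$ gives a contradiction.
\end{proof}

\subsection{Runs and departures}\label{ss:runs}

From now on $\widehat P=\calL(\La)$. The cells of least and greatest rank are the \textbf{bottom} and \textbf{top} cells, and the others are \textbf{inner}. The words ``up'' and ``down'' refer to rank. A zero or pole \emph{at $F$} is one of $y_F$. A \textbf{cancellation} at $F$ is a zero of $1+y_F$.

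All statements below may be transposed, which exchanges zeros with poles. They may also be rotated, or read backwards in time.

The \textbf{upper tail} of $F=(i,j)$ is the longest chain $T_1\lessdot\dots\lessdot T_q$ in $P$ such that $T_1=(i+1,j+1)$ and each later element covers only its predecessor. We write $q^+(F)=q$, and define the lower tail and $q^-(F)$ dually. A cell with side vertex $T_k$ is at \textbf{level $k$}.

Thus the north and east neighbors of $F$ are at level $1$. If $q\ge2$, one of them is missing. If it is the east neighbor, the cell at level $k$ is $(i+k-1,j+1)$, and a zero of $x_{T_k}$ is a pole at that cell.

\begin{lemma}\label{lem:phase}
Suppose there is a cancellation at an inner cell $F$ at time $t$. In every seed containing it, $n$ vanishes outside the two tails of $F$. The upper tail has a \textbf{phase} $\phi\in\{0,\dots,q\}$ such that, for $|t'-t|\le k$,
\[
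n_{T_k}(t')=\begin{cases}1&\text{if }|t'-(t-2\phi+q)|\le q-k,\\ 0&\text{otherwise.}\end{cases}
\]
The lower tail has a phase in the same sense, with $-1$ in place of $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}(b), only the four edges of $F$ can be negative. Since $F$ is inner, one of its side vertices has a second upper cover, and one has a second lower cover. So both have order $0$. It follows that $n$ vanishes off the tails and is the indicator function of an initial segment on the upper tail.

By \eqref{eq:rec}, each $T_k$ acts on this segment as an ordinary toggle. For $k=1$ this uses the cancellation. The end of the segment therefore moves with unit speed and bounces at the top of the tail, which is the stated formula.
\end{proof}

Call a tail \textbf{active} after the cancellation if its phase is less than its length. If both tails are active, the edges of $F$ remain negative. Then there is another cancellation at time $t+2$, and both phases increase by one. If neither is active, then $n$ becomes $0$.

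A maximal sequence of cancellations at $F$ at times $t,t+2,\dots$ is a \textbf{run}. Its length is at most
\[
p=\min(q^+,q^-)+1.
\]
A run is \textbf{terminal} if $n=0$ just before or just after it; it then has length $p$. A run of length one is a \textbf{pass}. If exactly one tail is active at an end of a run, we have a \textbf{departure}.

\begin{lemma}\label{lem:depart}
Suppose a run at the inner cell $(i,j)$ ends at time $t$ with only the upper tail active. Then at time $t+2+k$ there is a pole at $(i-1-k,j+1)$ and a zero at $(i+1,j-1-k)$, for all $k\ge0$ for which these cells exist. The next cancellation is at the bottom cell, at time $t+2+d$, where $d$ is the difference of the ranks.
\end{lemma}

\begin{proof}
By induction on $k$, at time $t+2+k$ and $k$ ranks below $(i,j)$, the vector $n$ is the indicator function of the elements below $T_1$. There are at least two such elements. The negative edges are all the edges entering them from below. These are two edges with a common endpoint only at the bottom cell, so no cancellation occurs earlier.
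\end{proof}

We call this a \emph{downward} departure, and we call the interval until the next cancellation its \textbf{flight}. Comparing phases gives two facts about a cell with $q^+\ne q^-$.
\begin{itemize}
\item[(D1)] Every run has, at one of its ends, a departure directed away from the longer tail.
\item[(D2)] Every run of length less than $p$ has a departure directed towards the longer tail.
\end{itemize}

A zero moving along a column with unit speed, or a pole moving along a row, is a \textbf{kink}. A departure is \textbf{simple} if the active tail has phase $q-1$. Nothing then follows its kinks. If the phase is $q-2$, a second kink follows two time steps behind. When $|q^+-q^-|=1$, every run of length $p$ is terminal and its departure is simple.

We need three more rules, each obtained by substituting into \eqref{eq:Y}. We write $\approx$ for equality of leading coefficients. By Lemma~\ref{lem:one}, there are no cancellations other than those produced by the relation we are following.

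\textbf{Turning.} Suppose a lone kink reaches the last cell $G$ of its line at time $\tau$ during a flight. Then $y_G(\tau+2)$ has the opposite order, and kinks leave $G$ along the perpendicular line. A kink that continues in the direction of the flight now \textbf{lags} by two time steps. If the line in Lemma~\ref{lem:depart} is empty, the cell at level $1$ plays the role of $G$, with $\tau=t+1$.

\textbf{Gliding.} Suppose a zero moving south is at $(i,j)$ at time $\tau$, that $(i+2,j)\notin\La$, and that the relation is $y_{i+1,j+1}(\tau)\approx-\langle y_{i+1,j}(\tau-1)\rangle$. The same then holds one step later and one cell further south. We say that the singularity \textbf{glides} along column $i+1$.

A glide ends with a cancellation at the last cell $G$ of that column, with lower phase $1$ and upper phase $0$. If $q^-(G)=1$, this is a pass followed by a downward departure. A simple departure from a cell on a straight side of $\La$, directed along that side, is a glide.

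\textbf{Reflecting.} Let $G_{ab}$ denote the cell $a$ steps south and $b$ steps west of the top cell, and also its variable. Suppose a flight ends at the top cell at time $0$. We meet five situations.

\begin{itemize}
\item[(R1)] \emph{The singularity glides along the top row, so $G_{10}(-1)=\infty$.} Then $G_{01}(1)=0$, $G_{11}(2)=0$ and $G_{00}(2)\approx-\langle G_{10}(1)\rangle$. It goes on to glide along the last column.

\item[(R2)] \emph{As in \textup{(R1)}, but $\La$ has two rows and a second pole follows, so $G_{11}(0)=\infty$.} Then $G_{10}(1)=\infty$, $G_{01}(1)=0$, $G_{00}(2)\approx-1$ and $G_{11}(2)=0$, while $G_{10}(3)$ has order $0$.

\item[(R3)] \emph{A lagging pole on the top row is at $G_{02}$ at time $0$, and $G_{10}\in\La$.} Then $G_{10}(1)=\infty$, $G_{02}(2)=0$, $G_{11}(2)=\infty$ and $G_{00}(2)\approx-(1+G_{01}(1))$. At time $3$ there is a pass at $G_{01}$, followed by a downward departure.

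\item[(R4)] \emph{As in \textup{(R3)}, but $G_{10}\notin\La$, and the pole came from $G_{03}$.} All orders at time $1$ are $0$. Then $G_{02}(2)=0$, $G_{00}(2)\approx-(1+G_{01}(1))$, $G_{12}(3)=0$ and $G_{01}(3)\approx-\langle G_{11}(2)\rangle$. The singularity goes on to glide along the column of $G_{01}$. If $G_{11}\notin\La$, there is instead a pass at $G_{01}$.

\item[(R5)] \emph{The top row has four cells, $G_{10}\in\La$, and a zero turns into a pole at $G_{02}$ at time $0$.} Then $G_{03}(1)=G_{10}(1)=\infty$, $G_{11}(2)=\infty$, $G_{03}(3)=0$ and $G_{12}(3)=\infty$. The relations are $G_{00}(2)\approx-(1+G_{01}(1))$ and $G_{01}(3)\approx-(1+G_{02}(2))$. At time $4$ there is a pass at $G_{02}$, followed by a downward departure.
\end{itemize}

\subsection{The listed shapes are periodic}\label{ss:suff}

The minuscule cases are known \cite{GR1,GR2,Ok}, but one argument covers the whole list. It uses monomials that are regular in every seed, a device familiar from cluster varieties \cite{GHK}.

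Attach chains below and above $\calL(\La)$ so that the bottom and top cells each have two tails of equal length. This does not affect periodicity. A history can leave $n=0$ only through a cancellation with both phases $0$, and it then begins a run as in Section~\ref{ss:runs}. If $q^+=q^-$, the run ends with $n=0$ again. In the listed shapes only two cells have $q^+\ne q^-$.

The first is the cell $E$ of $\La_4$, whose history is Example~\ref{eg:four}. The nonzero orders at time $4$ are $-1$, on the side vertices of $E$. At time $5$ they are $-1$, on the side vertices of $E_2$ and the northwest vertex of $M$. The history is symmetric about time $5$.

The second is the cell $D=(0,-1)$ of $\La_8$, where the long row is $(-1,0),\dots,(2,0)$. Its run occupies times $0,2,4$. The nonzero orders at times $6,7,8$ equal $1$. They occur on the side vertices of $D$, $(-1,-1)$ and $(-1,-2)$ respectively, and at time $8$ also on the northwest vertex of $(-1,0)$. By \eqref{eq:rec} the orders at times $7$ and $9$ agree, so the history is symmetric about time $8$.

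Consider now any nonzero vector $n$ formed by two consecutive times of a history. Either it is $1$ on $k$ elements of an upper tail and $-1$ on $k$ elements of the corresponding lower tail, or its sum is nonzero. The latter happens only for $\La_4$, where the sum is negative, and $\La_8$, where it is positive. So for a suitable constant $C$, the vector $b_v=r(v)+C$ has $\sum b_vn_v>0$ for all these finitely many $n$. The same holds for all $b$ in an open cone.

For integer $b$ in this cone, the monomial $x^b$ in the variables at times $2k,2k+1$ has no pole in the initial torus. It is therefore a Laurent polynomial in the initial variables.

For an order ideal $I$ of $P$, give $x_v$ the weight $h\cdot\mathbf 1_I(v)+r(v)-h$. The tropicalization of \eqref{eq:rec} permutes these weight vectors by ordinary toggles. Choose $k>0$ such that the shift by $2k$ fixes them all. Then the Laurent polynomial $x^b(2k)/x^b(0)$ has least weight $0$ for every $I$. The weight vectors are the vertices of a polytope with the origin in its interior, so this Laurent polynomial is constant.

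The vectors $b$ span, so the shift multiplies each $x_v$ by a constant. It also fixes $\sum_jW_j$, so these constants are $1$. This proves the ``if'' part of Theorem~\ref{thm:main}.

\subsection{Inequalities along rows and columns}

For the rest of the proof $\calL(\La)$ is periodic. Let $c_F$ be the count of cancellations at $F$, and put $u_F=c_F/2$. Lemma~\ref{lem:count}, applied to $1+y_F$ and $1+1/y_F$, says that
\begin{equation}\label{eq:basic}
c_F>\text{count of zeros at }F,\qquad c_F>\text{count of poles at }F.
\end{equation}
We use this without comment. When $\{q^+,q^-\}=\{1,2\}$, we write $c_F=2e_F+s_F$, where $e_F$ counts terminal runs and $s_F$ counts passes.

We say that a run \textbf{delivers} the zeros or poles caused by its tails. An upper tail of length at least $2$ has a single cell at level $1$, say the north neighbor of $F$. We call the tail \textbf{backed} if that cell has a west neighbor.

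\begin{lemma}\label{lem:deliver}
Along a tail of length $q$, a run of length $\ell$ at an inner cell delivers at least $\min(\ell,q)$ to each cell at level $1$, and at least $\min(\ell,q-1)$ at level $2$. If the tail is backed, it delivers at least $\min(\ell+1,q)$ at level $1$ and at least $\min(\ell,q-2)$ at level $3$. Different runs make different deliveries.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:phase} gives $\min(\ell,q-k+1)$ at level $k$. At level $1$ it gives $\ell+1$, unless the run contains phase $0$ or phase $q$. Suppose the run starts at phase $0$ and ends at time $t$, with $\ell<q$. Then $n_{T_1}(t+3)=1$. If the tail is backed, the vertex next to $T_1$ covers an element of order $0$, and so still has order $0$. This is one more delivery.

After a departure at time $t$, there is no cancellation at $F$ at time $t+4$, by Lemma~\ref{lem:depart}. For a backed tail we must also exclude time $t+6$. The only possibility is a downward flight ending at time $t+3$. But then the westmost vertex in the rank of $F$, which is not a side vertex of $F$, has order $1$ at time $t+4$. This cannot happen two steps before a run at $F$.
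\end{proof}

In particular, an inner cell $F$ delivers at least $u_F$ to each neighbor. More precisely, it delivers at least $\min(1,q/p)\,c_F$ at level $1$ and $\min(1,(q-1)/p)\,c_F$ at level $2$. We never use deliveries from the top or bottom cell.

\begin{rem}
We will assign further zeros and poles to runs, reading time in either direction, and nothing may be assigned twice. Deliveries and the kinks of Lemma~\ref{lem:depart} are distinguished by the set of vertices in their rank where $n\ne0$. Anything else during a flight belongs to the departure that began it. A conflict is thus possible only at or just after the end of a flight, where an event might be claimed from both directions. We address this when it arises. It does not happen in (R2) or (R4), since those patterns are not symmetric in time.
\end{rem}

Let $F_1,\dots,F_k$ be consecutive inner cells in a row, and suppose the cell before $F_1$ delivers at least $z$ to it. Each $F_i$ receives $u_{F_{i\pm1}}$ from its neighbors in the list. The count $\sigma_{F_i}$ of any additional zeros is its \textbf{surplus}. Put
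\[
\Sigma=\sum_i(k+1-i)\,\sigma_{F_i}.
\]
A pass delivers $1$ rather than $\frac12$ to each neighbor. So if $k\ge2$, each pass at $F_k$ adds $1$ to $\Sigma$.

\begin{lemma}\label{lem:line}
We have $(k+1)u_{F_1}>kz+\Sigma$. If $z\ge u_{F_1}$, then $u_{F_1}>\Sigma$ and $u_{F_1}>u_{F_2}>\dots>u_{F_k}$.
\end{lemma}

\begin{proof}
Add the inequalities \eqref{eq:basic} for the $F_i$ with weights $k+1-i$. The last assertion holds because $z,u_{F_1},\dots,u_{F_k}$ is strictly concave.
\end{proof}

\subsection{Concave corners}

A cell $M=(0,0)$ is a \textbf{corner} if $(0,-1),(1,0)\in\La$ and $(1,-1)\notin\La$, or if the transposed condition holds. Its two \textbf{arms} are the cells south of it in its column and the cells east of it in its row.

\begin{lemma}\label{lem:arms}
Every corner has an arm of length $1$.
\end{lemma}

\begin{proof}
At a corner with both arms of length at least $2$, the cells $(0,-1)$ and $E=(1,0)$ have tails of length at least $3$. Each is at level $2$ for the other. Let $\mathcal S$ be the set of all cells arising in this way. We show that each $E\in\mathcal S$ contributes at least $c_E$ to the inequalities \eqref{eq:basic} for $\mathcal S$. Here we use poles for a cell in the position of $E$, and zeros for the transposed position. Summing over $\mathcal S$ then gives a contradiction.

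If $q^+(E)\ge3$, then $(2,0)$ is a second such corner, and $E$ delivers at least $c_E/2$ at level $2$ along each tail. Otherwise every run delivers at least its length to $(0,-1)$, except a terminal run when $(q^+,q^-)=(2,3)$.

Such a run ends, say at time $t$, with a simple upward departure. Since $(0,1)\notin\La$, the zero at $M$ turns at once and gives a pole at $E$ at time $t+4$. This supplies the missing unit. It is not claimed twice, because $(2,0)$ has a pole at time $t+5$ but not at time $t+3$.
\end{proof}

Call a corner \textbf{long} if its other arm has length $a\ge2$. Up to symmetry we use the following notation at a long corner:
\begin{gather*}
M=(0,0),\quad D=(0,-1),\quad E_i=(i,0)\ \ (1\le i\le a),\quad E=E_1,\\
M'=(-1,0),\quad N=(-1,-1).
\end{gather*}
Here $(0,-2)\notin\La$, and $M'$ and $N$ need not lie in $\La$. Let $m$ be the number of cells $(i,0)$ with $i\le0$. We have $q^+(D)=a+1$ and $q^-(E)=2$.

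By Lemma~\ref{lem:arms}, $q^+(E)\le2$. Equality holds when $(1,1)\notin\La$ and $(2,1)\in\La$, and we then call the corner a \textbf{bridge}. At a bridge, $c_{E_2}>\frac23c_E$ and $c_E>u_M+u_{E_2}$, so $c_E>\frac34c_M$. At any other long corner, $E$ delivers $c_E$ to $M$, and $c_E>u_M$. In both cases,
\begin{equation}\label{eq:N}
E\text{ delivers more than }u_M\text{ to }M\text{, and more than }u_M/2\text{ to }D.
\end{equation}

\begin{lemma}\label{lem:M}
At a long corner, $q^+(M)=q^-(M)=1$.
\end{lemma}

\begin{proof}
If $q^+(M)\ge2$, the corner is not a bridge, so $c_M>c_E>\frac23c_M$. If also $q^-(M)=1$, then $M$ delivers $c_M$ to $E$, which is impossible. So it suffices to exclude $q^-(M)\ge2$. In that case $N\in\La$, $M'\notin\La$ and $c_D>\frac23c_M$.

Suppose $q^-(D)\le2$. Then $D$ delivers $c_D$ to $M$. So $M$ cannot deliver $c_M$ to $D$, and hence $q^+(M)\ge2$. Now
\[
c_M>2e_E+s_E>\tfrac23c_M+\tfrac12(e_E+s_E),
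\]
which gives $e_E>\frac13c_M$. Each terminal run at $E$ gives a pole at $M$ by turning at once. Therefore $c_M>c_D+e_E>c_M$, a contradiction.

Suppose $q^-(D)\ge3$. Then $N$ is also a long corner, and the situation is symmetric in $M$ and $N$. Put $\theta_M=\frac12$ if $q^+(M)=1$, and $\theta_M=\frac13$ otherwise. Then $M$ receives more than $(1-\theta_M)c_M$ from $E$, and it delivers at least $\theta_Mc_M$ to $N$. Hence $\theta_Mc_M>\theta_Nc_N$, and by symmetry the reverse inequality holds too.
\end{proof}

So if $m=1$, then $D$ is the bottom cell. Also, if $(1,1)\in\La$, then $(0,1)\in\La$; we call such a corner \textbf{thick}.

A long corner that is neither thick nor a bridge is \textbf{thin}. In that case $E_a$ is the top cell. Otherwise some $E_k$ with $k\ge3$ would be a long corner, not a bridge, with its long arm pointing west. Lemma~\ref{lem:line} would then give both $u_{E_1}>u_{E_{k-1}}$ and the reverse.

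At a thick corner the lower tail of $E$ is backed, so $u_M>e_E+s_E$. Lemma~\ref{lem:line} for $E_1,\dots,E_a$ gives
\begin{equation}\label{eq:P}
e_E>\Sigma,\qquad e_E>u_{E_i}\quad(i\ge2).
\end{equation}

Finally, suppose that $m\ge2$ and the corner is not a bridge. Let $k$ be the number of inner cells among $E_2,\dots,E_a$. Lemma~\ref{lem:line}, applied on both sides of $E$, gives $\frac{2m}{m+1}+\frac k{k+1}<2$. So either $k=0$, or $k=1$ and $m=2$. In the second case, adding \eqref{eq:basic} for $M',M,E,E_2$ with weights $2,4,6,3$ gives
\begin{equation}\label{eq:F}
u_E>2\sigma_{M'}+4\sigma_M+6\sigma_E+3\sigma_{E_2},
\end{equation}
where the surplus at $M$ is measured beyond $c_E+u_{M'}$.

\begin{lemma}\label{lem:thick}
A thick corner has $m=1$.
\end{lemma}

\begin{proof}
Otherwise $m=a=2$, and \eqref{eq:F} holds. Also $\frac12u_E<u_{E_2}<u_E$ and $u_M<\frac32u_E$. Let $(-1,J)$ be the northmost cell in its column. If $J=0$, then $M'$ delivers $\frac23c_{M'}>\frac23u_M$ to $M$, which forces $u_M>\frac32u_E$. So $J\ge1$. By (D1), the kinks from $E$ give a surplus of at least $u_E$ at each of $(0,1),\dots,(0,J)$.

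\emph{Step 1: $q^-(D)\ge3$.} If $q^-(D)=1$, then $c_M>\frac32c_D+u_{(0,1)}>\frac34c_M+\frac14c_M$, which is absurd. If $q^-(D)=2$, then $c_N>\frac23c_D$ and $c_D>u_N+u_E$, so $c_D>\frac32u_E$.

Every run at $D$ gives a zero at $M'$: by (D2) if it is not terminal, and by turning if it is. The latter zero is not claimed twice, since $(-1,1)$ has a zero after it but not before. So $\sigma_{M'}\ge c_D/3$, contradicting \eqref{eq:F}.

\emph{Step 2: $(2,J+1)\notin\La$.} Otherwise let $i\in\{0,1,2\}$ be least with $(i,J+1)\in\La$, and put $S=(i-1,J)$. Then $q^+(S)\ge2$ and $q^-(S)=1$, so $S$ delivers $c_S$ to $(i,J)$.

The surplus at $(0,J)$ gives $u_S>\frac12u_E$. For $i\ge1$ this follows from Lemma~\ref{lem:line}. For $i=0$ it follows from $2u_S>u_{(0,J)}>u_S+\frac12u_E$. The kinks from $S$ give $\sigma_{(i,0)}\ge u_S$, contradicting \eqref{eq:F}.

\emph{Step 3: column $3$ is empty.} Otherwise let $(3,j)$ be its southmost cell, so $1\le j\le J$, and put $S=(2,j-1)$. If $q^+(S)\ge3$, then $j=1$ and $(2,1)$ is a long corner. Then \eqref{eq:N} and Lemma~\ref{lem:line} give $u_{(2,1)}>2u_E$. Hence $u_{E_2}>u_E$, which is false.

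So $q^+(S)=2$. Each terminal run at $S$ sends a pole along row $j$, which turns at $(-1,j)$ and gives a zero at $M'$. By Step 1 this happens before the flight ends. If $j\ge2$, then $(2,j)$ is a thick corner, and \eqref{eq:P} gives $e_S>u_{E_2}>\frac12u_E$. If $j=1$, then $S=E_2$, and $2\sigma_{M'}+6\sigma_E\ge2e_S+3s_S>u_E$. Both contradict \eqref{eq:F}.

\emph{Step 4.} Now $(2,J)$ is the top cell. Each terminal run at $E$ leads to (R5), and the resulting departure from $(0,J)$ sends a zero to $E$. So $6\sigma_E+3\sigma_{E_2}\ge6e_E+\frac32s_E$, contradicting \eqref{eq:F}.
\end{proof}

\begin{lemma}\label{lem:neck}
A long corner with $m\ge2$ has $a=2$.
\end{lemma}

\begin{proof}
Call a long corner with $m\ge2$ and $a\ge3$ a \emph{neck}. A neck is either a bridge, in which case $E_2$ is also a neck, or it is thin with $m=2$ and $a=3$.

We first claim that at a thin neck, runs at $E$ give at least $u_E$ poles at $M$. A terminal run gives one by turning at once. If $q^-(D)=1$, then $c_M>\frac32c_D+e_E$, so $c_M>4e_E$. But $c_E>u_M+\frac12(e_E+s_E)$ gives $c_M<3e_E+s_E$, and \eqref{eq:F} gives $s_E<e_E$. So $q^-(D)\ge2$.

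A pass at $E$ has a downward departure. Its zero turns at $E_2$, and the resulting pole reaches $M$ before the flight ends. This proves the claim.

Let $6\mu$ be the least value of $c_M$ over all necks. At a bridge neck, $c_E>u_M+u_{E_2}\ge6\mu$. At a thin neck, $c_E>\frac23c_M\ge4\mu$. In either case $E$ delivers at least $2\mu$ to $D$.

We show next that $D$ delivers at least $4\mu$ to $M$ and at least $2\mu$ to $E_2$. These cells are at levels $1$ and $3$ of a backed tail of length $q^+(D)\ge4$, so Lemma~\ref{lem:deliver} applies.

\emph{If $q^-(D)\le2$,} the deliveries are at least $\frac43c_D$ and $\frac23c_D$, and $c_D>u_M\ge3\mu$.

\emph{If $q^-(D)\ge4$,} they are at least $\frac45c_D$ and $\frac25c_D$. Now $N$ is a neck, so $c_D>u_M+2\mu\ge5\mu$.

\emph{If $q^-(D)=3$,} then $N$ is a long corner. It is not thick, by Lemma~\ref{lem:thick}, so $m=2$. By \eqref{eq:N}, $c_N>c_{M'}>3\mu+\sigma_{M'}$. Hence
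\[
c_D>u_N+2\mu>\tfrac72\mu+\tfrac12\sigma_{M'}.
\]
If $q^+(D)\ge5$, the deliveries are at least $\frac54c_D$ and $\frac34c_D$, which suffices. If $q^+(D)=4$, each run at $D$ gives a zero at $M'$, by (D2) or by turning. Then $\sigma_{M'}\ge c_D/4$, so $c_D>4\mu$, and the deliveries are at least $c_D$ and $\frac12c_D$.

Each neck $M$ thus receives $4\mu$ poles from $D$. It receives $2\mu$ more from $(2,1)$ if it is a bridge, and from the runs at $E$ if it is thin. So $c_M>6\mu$ at every neck, contradicting the choice of $\mu$.
\end{proof}

\begin{lemma}\label{lem:hook}
A thin corner with $m=1$ has $a=2$.
\end{lemma}

\begin{proof}
Suppose $a\ge3$. Lemma~\ref{lem:line} for $E_1,\dots,E_{a-1}$ gives $u_E>\Sigma$. Each pass at $E$ adds at least $\frac12$ to $\Sigma$. After a terminal run at $E$, the zero at $M$ turns at once, and (R4) gives a pass at $E_{a-1}$. So $\Sigma\ge e_E+\frac12s_E=u_E$, a contradiction.
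\end{proof}

\subsection{The end of the proof}

Assume that $\La$ is not $\La_4$ or $\La_5$, up to symmetry. By Lemmas~\ref{lem:M}--\ref{lem:hook}, every long corner belongs to one of two configurations at an end of $\La$.
\begin{itemize}
\item A \textbf{pendant}: a thick corner whose cell $D$ is the end cell.
\item An \textbf{antenna}: a corner with $m\ge2$ and $a=2$, after which $\La$ ends either with $E_2$ (a \emph{short} antenna) or with $E_2$ and $(2,1)$.
\end{itemize}

Remove $D$ from each pendant, and remove the cells beyond $E$ from each antenna. What remains is the \textbf{core}. It has no long corners. So it is a rectangle $[0,A]\times[0,J]$ of cells, from which a staircase may have been \textbf{cut} at the southeast corner, the northwest corner, or both.

Each end of a cut is either an end cell of the core or a \textbf{shoulder}. A shoulder lies on a side of the rectangle and has exactly one tail of length $1$. The cells along the cut between its two ends are \textbf{steps}; both of their tails have length at least $2$. There are four cases.

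\textbf{Case 1: two cuts.} Apart from the two end cells of the core, each of its cells has four neighbors, or is a step, or lies on exactly one side of the rectangle. Give these cells weights $4$, $3$ and $2$ respectively. Let $\mu$ be the least ratio of $c_F$ to the weight of $F$.

In any column except the first and last, each cell receives at least $2\mu$ poles for each neighbor in that column. If the neighbor has weight $4$, or is a step or a shoulder, this is Lemma~\ref{lem:deliver}. Otherwise the neighbor lies on the top or bottom row and delivers $\mu$. The kinks from the shoulder of that row then supply another $\mu$. The same holds for rows and zeros.

A step also receives at least $\mu$ at level $2$ from each adjacent step or shoulder on its cut, as poles from one side and as zeros from the other. So every ratio exceeds $\mu$, a contradiction, unless some step is adjacent along its cut to both end cells.

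In that case $\La$ consists of the cells $F_1,\dots,F_5=(0,0),(1,0),(1,1),(2,1),(2,2)$, up to symmetry. Attach chains as in Section~\ref{ss:suff}, so that only $F_2$ and $F_4$ have unequal tails. A terminal run at $F_2$ at times $0,2$ is followed by zeros at $F_3$ and cancellations at $F_1$ at times $5$ and $7$. The history is symmetric about time $6$. The history for $F_4$ is its mirror image, so there are no passes. Now \eqref{eq:basic} gives $e_{F_2},e_{F_4}>\frac13c_{F_3}$ and $c_{F_3}>2e_{F_2}+e_{F_4}$, again a contradiction.

\textbf{Case 2: one cut, with a shoulder.} Up to symmetry the shoulder is $S=(a,0)$, with $1\le a<A$. We have $q^+(S)=2$, unless $J=1$ and there is an antenna at the top, when $q^+(S)=3$. If $q^+(S)=2$, then $S$ delivers $2e_S+2s_S$ to $(a,1)$. Lemma~\ref{lem:line} and \eqref{eq:basic} for $S$ then give
\begin{equation}\label{eq:S}
2e_S>\sum_{j=0}^J(J+1-j)\,\sigma_{(a,j)},
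\end{equation}
where the surplus counts poles.

\emph{(a) No pendant at the bottom, and $q^+(S)=2$.} After a terminal run at $S$, the singularity glides along the bottom row. By (R1) it then glides along the first column, and ends in a pass at $(0,J)$. The next departure sends a pole to $(a,J-1)$. This contradicts \eqref{eq:S}.

\emph{(b) No pendant at the bottom, and $q^+(S)=3$.} The corner of the antenna is $M=(a,1)$. Along the top row, read westwards from $M$, we have $c_S>u_M>\Sigma$ by \eqref{eq:N}. But each run at $S$ adds at least its length to $\Sigma$:
\begin{itemize}
\item A pass gives a zero at $(a-1,1)$, by (D2).
\item A terminal run gives a zero at $(1,1)$, by (R2).
\item Any other run has length $2$ and a simple downward departure at both ends. Each gives a pass at $(0,1)$, as in (a).
\end{itemize}

\emph{(c) A pendant cell west of $(0,0)$.} Put $S'=(0,1)$. The kinks from each of $S,S'$ give poles at the other. Since $u_{(a,1)}>u_S$, we get $u_S>u_{S'}$. Since $u_{(0,0)}>u_{S'}$, we get $u_{S'}>u_S$.

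\emph{(d) A pendant cell south of $(0,0)$.} Now $S=E_a$, and $e_E>u_S\ge e_S$ by \eqref{eq:P}, the last inequality being relevant when $q^+(S)=2$. Each terminal run at $E$ sends a zero up the first column. It turns into a lagging pole on the top row.

Suppose $J=1$. If there is no antenna, (R4) gives a pass at $S$, contradicting $e_E>\Sigma$. If there is one, the pole reaches its corner $(a,1)$. Then $c_{(a,1)}>\frac32c_S+e_E$ and $c_S>u_{(a,1)}$ give $u_S>e_E$, a contradiction.

Suppose $J\ge2$. If $(a+1,J)$ is the top cell of $\La$, then (a) applies to the other shoulder. Otherwise the lagging pole reaches $(a,J)$.

Moreover, the glide from a terminal run at $S$ arrives at the pendant as in (R4) read backwards. It becomes a zero moving up the first column, and then a pole on the top row. This is the reverse of a simple departure from the last cell of row $J-1$, so the pole also reaches $(a,J)$. It is not a lagging pole, so it is different from those just counted. Thus $\sigma_{(a,J)}\ge e_E+e_S>2e_S$, contradicting \eqref{eq:S}.

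\textbf{Case 3: no cut.} The core is a rectangle, and we must exclude pendants. Suppose there is a pendant cell south of $(0,0)$, so $a=A$. Each terminal run at $E$ gives a zero at $(0,J)$ and then a lagging pole on the top row.

If there is no pendant at the top, (R3) sends a zero down the last column to $E_a$. If there is a pendant cell east of $(a,J)$, then (R4) gives a pass at $E_a$. Either way $\Sigma\ge e_E$, contradicting \eqref{eq:P}.

If there is a pendant cell north of $(a,J)$, put $E'=(a-1,J)$. The kinks from $E'$ reach $E_a$. Applying \eqref{eq:P} to both pendants gives $e_E>e_{E'}$ and $e_{E'}>e_E$.

\textbf{Case 4: one cut, with no shoulder.} The core is a staircase. Suppose it has an antenna at the top, and use the notation for long corners. The first column is $i=1-m$.

\emph{Let $m\ge3$.} Then $(q^+,q^-)=(3,2)$ at $D$. Let $z$ be the delivery from $D$ to $N$. By \eqref{eq:N} we have $c_D>u_N+\frac12u_M$, and $u_M>\Sigma$ along row $0$ read westwards. Lemma~\ref{lem:line} for row $-1$ now gives
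\begin{equation}\label{eq:T}
m\,c_D>(m-1)z+\sigma_{(1-m,-1)}+\tfrac m2\Sigma.
\end{equation}
A run at $D$ of length $\ell\le2$ adds $\ell$ to $z$, and by (D2) it gives a zero at $M'$. Since $m(m-1)/2\ge\ell$, it adds at least as much to the right side as to the left.

A terminal run adds $3m$ to the left side and $2$ to $z$. So it suffices to find, for each terminal run, two zeros at each of $(1-m,0)$ and $(1-m,-1)$. Its pole turns at $(1-m,0)$ into a zero moving down the first column, which gives one of each.

If there is no antenna at the bottom, (R4) leads to a run of length $2$ at the lowest step. The departure from that run sends a zero back up the first column, which gives the second. If there is an antenna at the bottom, its terminal runs send zeros up the first column. We then add \eqref{eq:T} to the corresponding inequality for that antenna. In both cases we have a contradiction.

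\emph{Let $m=2$.} If no antenna is short, then $\La$ is $\La_8$ or $\La_{10}$. Otherwise we may assume that the top one is short. We have $q^-(D)\in\{2,3\}$. Adding \eqref{eq:basic} for $M',M,E$ with weights $1,2,3$ gives
\begin{equation}\label{eq:last}
c_E>\sigma_{M'}+2\sigma_M.
\end{equation}
A pass at $E$ at time $0$, read in the direction of its downward departure, gives poles at $E_2,E,M,M'$ at times $3,4,5,6$. It then gives a zero at $M'$ at time $8$.

A terminal run at times $0,2$ begins as in Example~\ref{eg:four} up to time $5$. It continues with
\begin{gather*}
y_{M'}(6)=\infty,\quad y_{E_2}(7)\approx-(1+y_E(6)),\quad y_E(8)\approx-(1+y_M(7)),\\
y_{M'}(8)=0,\quad y_M(9)\approx-\langle y_D(8)\rangle,\quad y_N(9)=0.
\end{gather*}
A run at $D$ starts at time $10$, with upper phase $0$ and lower phase $1$. If $q^-(D)=3$, it ends at time $14$ with a simple departure, and $y_{M'}(18)=0$. If $q^-(D)=2$, it ends at time $12$; then $y_{M'}(14)=y_M(15)=\infty$ and $y_M(17)=0$.

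At each of these zeros at $M'$, the order of $y_N$ is larger just after than just before. So none is claimed twice. The zero at $M$ may be claimed twice, but it has weight $2$. Hence each run at $E$ adds at least its length to the right side of \eqref{eq:last}, a contradiction.

The only shapes left are rectangles, staircases, $\La_4$, $\La_5$, $\La_8$ and $\La_{10}$. With Lemma~\ref{lem:planar} and Section~\ref{ss:suff}, this proves Theorem~\ref{thm:main}. \qed

\section{Connections to other works and future directions}\label{sec:connect}

Galashin and Pylyavskyy \cite{GP1} classified the Zamolodchikov periodic quivers by means of strictly subadditive labelings, and Chin \cite{Ch} extended the classification to skew-symmetrizable cluster algebras. In their setting two adjacency matrices commute. For the row and column adjacencies of a shape, this happens only for rectangles. There every run is terminal, and \eqref{eq:basic} reduces to their condition on the labeling $u_F$. The departures of Section~\ref{ss:runs} are what must be added for other shapes.

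The same authors studied singularity confinement for $R$-systems \cite{GP2}, which include birational rowmotion. The link between rowmotion on a rectangle and $Y$-systems is described in \cite{MR}, where it is credited in part to Glick and Grinberg.

Lemmas~\ref{lem:one} and~\ref{lem:count} hold for every graded poset, so they may help with the general classification. Two new features appear there. Trapezoids and root posets have many maximal or minimal elements, so further reflection rules are needed. Also, two elements with a common upper cover need not have a common lower cover, and Lemma~\ref{lem:phase} then has to be replaced.

Our proof of infinite order uses cancellations, which are invisible after tropicalization. We do not know whether a distributive lattice outside our list can have periodic piecewise-linear rowmotion.

Finally, the lattices $\calL(\La_4)$ and $\calL(\La_8)$ are intervals in the minuscule posets of types $E_6$ and $E_7$. It would be interesting to have a Lie-theoretic reason for their periodicity, or a path formula for their iterates like that of \cite{MR}.

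\end{document}
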